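# Spin-orbit precession in extreme mass ratio binaries at arbitrary eccentricity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the first-order self-force correction $\Delta\psi$ to the spin-orbit precession on bound Schwarzschild orbits without expanding in the eccentricity $e$. We show that each post-Newtonian (PN) coefficient is the sum of a nonlocal term, fixed by finitely many radiative multipoles, and a polynomial in $\sqrt{1-e^2}$. At $N$PN order this polynomial is determined by lower-order data and the Taylor coefficients through $e^{2N-2}$. The existing 9PN series, truncated at $e^{16}$, therefore determines the 9PN invariant for every $e<1$. We give the resulting expressions through 5.5PN. We also obtain the highest logarithm at every PN order, and evaluate the 10PN one in closed form.

## I. Introduction

Extreme mass ratio inspirals are expected to retain large eccentricities in the band of space-based detectors. Gauge-invariant self-force (SF) quantities supply much of the information used to model their conservative dynamics, notably within the effective-one-body (EOB) formalism. At high PN order, however, these quantities are known only as truncated series in the eccentricity.

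The spin-precession invariant $\Delta\psi$ is a case in point. Akcay, Dempsey and Dolan defined it for eccentric orbits and found it through 3PN [1]. Kavanagh *et al.* computed its $O(e^2)$ part through 6PN [2], and this was extended to 9PN [3] and 9.5PN [4]. The most complete result is that of Munna and Evans, who reached 9PN and $e^{16}$ and recognised closed forms for a few terms, all associated with logarithms [5]. For the redshift, they also conjectured that the leading logarithms follow from the quadrupole flux spectrum [6].

PN theory suggests how to do better. It splits the dynamics into a local part and a nonlocal tail part [7], and fixes the former from a few SF coefficients. This has been done through 6PN without spin [8] and through 5.5PN at the spin-orbit level [9,10]. Exact-in-$e$ results are available at 4PN [11], and tails of tails have been added [12]. In all these works the split is constructed one order at a time.

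Our first aim is to derive the split at all orders, within black hole perturbation theory, and to apply it to $\Delta\psi$. We use the solutions of Mano, Suzuki and Takasugi (MST) [13] and their interpretation through monodromy [14]. The renormalized angular momentum has previously been used to resum logarithms in circular-orbit quantities [15] and in waveforms [16]. Leading logarithms for circular orbits were also obtained by renormalization-group methods [17].

Our second aim is to give explicit formulas valid for all $e$: the complete invariant through 5.5PN, and infinite sequences of terms beyond 9PN. The local information in the 4PN and 5PN coefficients is implicit in Refs. [8–10], which we use. We do not tabulate the full coefficients between 6PN and 9PN. Throughout, PN coefficients are defined by the mode-sum prescription of Refs. [2,5], and nothing is claimed about convergence of the PN series.

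The paper is arranged as follows. Section II expresses $\Delta\psi$ through radiative amplitudes. Section III derives its structure at all orders. Section IV contains the explicit results and their checks. The local action used there is given in the Appendix.

## II. Spin precession from radiative amplitudes

### A. Overview

We set $G=c=m_2=1$ and $q=m_1/m_2$. Let $\Phi$ and $\Psi$ be the azimuthal and spin angles accumulated in one radial period. The invariant is defined by
$$\psi=1-\Psi/\Phi=\psi_0+q\,\Delta\psi$$
at fixed frequencies $\Omega_r,\Omega_\varphi$. The background orbit is $r=p/(1+e\cos\chi)$, and a term $p^{-N}$ is said to be of order $N$PN.

We give the small body an auxiliary aligned spin $m_1s$, kept to linear order. Its specific energy, orbital angular momentum and total angular momentum are $\mathcal E$, $L$ and $J=L+s$. We write
$$\eta=\sqrt{1-e^2},\qquad \beta=1-\mathcal E^2 .$$

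The test-body radial action (see the Appendix) is
$$I=-L+\frac{2\mathcal E^2-1}{\sqrt\beta}+\frac{3(5\mathcal E^2-1)}{4L}+\frac{35}{4L^3}-s\left[\frac{3(5\mathcal E^2-2\mathcal E-1)}{4L^2}+\frac{105}{8L^4}\right]+\dots,\tag{2.1}$$
with $I_{\mathcal E}=1/\Omega_r$ and $I_L=-\Omega_\varphi/\Omega_r$. We shall need the operator
$$\mathcal D=-\frac{\Omega_r}{\Omega_\varphi}\,\partial_s\Big|_{\Omega_r,\Omega_\varphi}=\frac1{I_L}\left(\partial_s+\mathcal E_s\partial_{\mathcal E}+L_s\partial_L\right),\tag{2.2}$$
evaluated at $s=0$. The coefficients $\mathcal E_s,L_s$ are those which keep $I_{\mathcal E}$ and $I_L$ fixed.

Since $I_{\mathcal{EE}}\simeq3\beta^{-5/2}$ and $I_{LL}\simeq6L^{-3}$, these coefficients exist at large $p$. They are power series in $\beta$, $L^{-2}$ and $\beta^{5/2}/L$:
$$L_s=-\tfrac12+\tfrac38\beta+\dots,\qquad \mathcal E_s=\tfrac34\,\beta^{5/2}L^{-2}+\dots\tag{2.3}$$

### B. A reciprocity relation

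Let $\omega_{13}$ be the precession rate in a comoving polar frame, so that $\Psi=\oint\omega_{13}d\tau$. To linear order in spin, the motion follows from the action $\int(-1+s\,\omega_{13})d\tau$. Write its time average, on curves $z$ with the given frequencies, as $\bar L_0[z,g]+s\,\bar w[z,g]$. Then $\psi=1-\bar w/\Omega_\varphi$.

Let $T^{\mu\nu}$ be the corresponding stress tensor per unit mass, and define
$$(T,h)=\Big\langle\int T^{\mu\nu}h_{\mu\nu}\sqrt{-g}\,d^3x\Big\rangle,$$
where brackets denote a time average.

Consider a smooth perturbation $h$ that shares the periodicity and reflection symmetries of the orbit. At fixed frequencies it displaces the geodesic by a periodic $\delta z$, while the spin displaces it by a periodic $s\,z_s$. If $\mathsf H$ is the Hessian of $\bar L_0$, then
$$\mathsf H\,\delta z+\bar L_{0,zg}\,h=0,\qquad \mathsf H\,z_s+\bar w_{,z}=0 .$$
The symmetry of $\mathsf H$ gives $\bar w_{,z}\,\delta z=z_s\bar L_{0,zg}\,h$. The total change $\bar w_{,g}h+\bar w_{,z}\delta z$ is therefore $\frac12(\partial_sT,h)$, and
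$$\Delta\psi[h]=-\frac{(\partial_sT,h)}{2\Omega_\varphi}.\tag{2.4}$$
Here $\partial_s$ is taken at fixed frequencies. Because $\partial_sT$ is conserved, Eq. (2.4) is invariant under bounded gauge transformations.

### C. Mode sum

Let $h^{\ell\pm}$ be the smooth solutions that extend the retarded $\ell$-mode from outside and inside the orbit. The prescription of Refs. [2,5] is
$$\Delta\psi=\sum_{\ell\ge0}\left(\Delta\psi^\ell-B\right),\qquad \Delta\psi^\ell=\tfrac12\Delta\psi[h^{\ell+}+h^{\ell-}],\tag{2.5}$$
where $B=\lim_{\ell\to\infty}\Delta\psi^\ell$.

For $\ell\ge2$, let $X$ solve the Regge-Wheeler equation at frequency $\omega=m\Omega_\varphi+n\Omega_r$. Let $h[X]$ be the vacuum perturbation reconstructed from it, after a Chandrasekhar transformation in the even-parity case. The map $X\mapsto h[X]$ is polynomial in $\omega$ and regular as $m_2\to0$ [18].

Define $A[X]=(T,h[X])$. The symmetry $(t,\varphi)\to(-t,-\varphi)$ makes $A[X]$ real for real $X$. The source of the master equation is the adjoint of the reconstruction map [19], so
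$$h^{\ell+}=\sum_{mn}\frac{\mathcal N A[X^{\rm in}]}{[X^{\rm in},X^{\rm up}]}\,h[X^{\rm up}],\qquad h^{\ell-}=\sum_{mn}\frac{\mathcal N A[X^{\rm up}]}{[X^{\rm in},X^{\rm up}]}\,h[X^{\rm in}].$$
Here $[\,\cdot\,,\cdot\,]$ is the Wronskian, and the normalization $\mathcal N$ is real and analytic in $\omega^2$.

The radial functions do not change at fixed frequencies. The two sides therefore combine into a total derivative:
$$\Delta\psi^\ell=\mathcal DW^\ell,\qquad W^\ell=\frac1{4\Omega_r}\sum_{mn}{\rm Re}\,\mathcal G,\qquad \mathcal G=\frac{\mathcal N A[X^{\rm in}]A[X^{\rm up}]}{[X^{\rm in},X^{\rm up}]}.\tag{2.6}$$

The nonradiative modes [18] behave in the same way. Outside the orbit they shift the mass and spin of the black hole by $\mathcal E$ and $J$. Inside they are pure gauge, generated by $t\partial_t$ and $t\partial_\varphi$ up to bounded vectors. For a conserved source $T'$ of energy $\mathcal E'$ one finds
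$$(T',h^{0+})=\mathcal E\,(T',\partial_{m_2}g),\qquad (T',h^{0-})=\mathcal E'(T,\partial_{m_2}g),$$
and similarly for the odd dipole. The even dipole is a bounded gauge mode. Thus $\Delta\psi^\ell=\mathcal DW^\ell$ holds also for $\ell=0,1$, with
$$W^0=\frac{\mathcal E\,(T,\partial_{m_2}g)}{4\Omega_r},\qquad W^1=\frac{J\,(T,\partial_{S_2}g)}{4\Omega_r}.\tag{2.7}$$

The regularized sum $W$ also gives the SF redshift, $\langle U\rangle_{\rm gsf}=2\langle U\rangle_0^2\,\Omega_rW|_{s=0}$. By the first law of binary mechanics [9,20], $qW$ is the first-order shift of the radial action.

### D. Floquet solutions

Put $\epsilon=2\omega$, and let $\mathsf M$ be the monodromy of the Regge-Wheeler equation around a circle $|r|>2$. Its eigenvalues are $e^{\pm2\pi i\nu}$, where [13]
$$\delta\equiv\nu-\ell=-\frac{15\ell^2(\ell+1)^2+13\ell(\ell+1)+24}{2\ell(\ell+1)(2\ell-1)(2\ell+1)(2\ell+3)}\,\epsilon^2+O(\epsilon^4).\tag{2.8}$$

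At $\epsilon=0$ one solution is a polynomial and the other is a series in $1/r$. Hence $\mathsf M=1+\epsilon^2\mathsf M_1+\dots$. By Eq. (2.8) the eigenvalues of $\mathsf M_1$ are distinct, so the real eigensolutions $X_\pm$ of $\mathsf M$ are analytic in $\epsilon^2$.

To find their form, iterate the static solutions in $\omega^2r^2$, obtaining $Y_+\sim r^{\ell+1}$ and $Y_-\sim r^{-\ell}$. The iterates of $Y_-$ can reach the power $r^{\ell+1}$ only at order $\epsilon^{2\ell+2}$. The $Y_+$ component of $\mathsf MY_-$ is therefore $O(\epsilon^{2\ell+2})$, and $X_-=Y_-+O(\epsilon^{2\ell})Y_+$. It follows that
$$X_+=r^{\nu+1}F_1,\qquad X_-=r^{-\nu}\left[F_2+r(\omega r)^{2\ell}F_3\right],\tag{2.9}$$
where the $F_i$ are power series in $1/r$ and $\omega^2r^2$.

Now write $X^{\rm up}=X_-+\rho X_+$ and $X^{\rm in}=X_++\kappa X_-$. Define $A_\pm=A[X_\pm]$, $\hat{\mathcal N}=\mathcal N/[X_+,X_-]$ and
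$$a=\frac{A_++\kappa A_-}{1-\rho\kappa},\qquad b=\frac{A_-+\rho A_+}{1-\rho\kappa}.$$
Then $\mathcal G=\hat{\mathcal N}(A_+A_-+\rho aA_++\kappa bA_-)$. In the last two terms we substitute $A_+=\bar a-\bar\kappa\bar b$ and $A_-=\bar b-\bar\rho\bar a$, which hold because $A_\pm$ are real. This gives
$$\mathcal G=\hat{\mathcal N}\left[A_+A_-+\rho|a|^2+\kappa|b|^2-2\,{\rm Re}\,(\rho a\,\overline{\kappa b})\right].\tag{2.10}$$

The work done on the particle corresponds to an energy loss $\frac12\omega\,{\rm Im}\,\mathcal G$ per mode. The fluxes at infinity and at the horizon are its two parts,
$$\dot E^\infty=\tfrac12\omega\hat{\mathcal N}|a|^2\,{\rm Im}\,\rho,\qquad \dot E^H=\tfrac12\omega\hat{\mathcal N}|b|^2\,{\rm Im}\,\kappa .$$

It remains to find the phases of $\rho$ and $\kappa$. We take $\omega>0$; negative frequencies follow by conjugation.

The behaviour $X^{\rm up}\sim e^{i\omega r}r^{i\epsilon}$ holds for $-\pi<\arg r<2\pi$, and $\bar X^{\rm up}$ is recessive in the lower half-plane. Thus $\mathsf MX^{\rm up}=e^{-2\pi\epsilon}X^{\rm up}+{\rm const}\times\bar X^{\rm up}$. Taking the Wronskian with $\bar X^{\rm up}$ gives ${\rm Im}(\rho e^{2\pi i\nu})=e^{-2\pi\epsilon}\,{\rm Im}\,\rho$, that is,
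$$K^\infty\equiv\frac{{\rm Re}\,\rho}{{\rm Im}\,\rho}=\frac{e^{-2\pi\epsilon}-\cos2\pi\nu}{\sin2\pi\nu}.\tag{2.11}$$

The horizon monodromy $\mathsf M_H$ multiplies $X^{\rm in}$ and $\bar X^{\rm in}$ by $e^{\pm2\pi\epsilon}$. In this basis the diagonal entries of $\mathsf M$ are $\cos2\pi\nu\mp K^H\sin2\pi\nu$, where $K^H={\rm Re}\,\kappa/{\rm Im}\,\kappa$. The exponents at $r=0$ are the integers $3$ and $-1$, so ${\rm tr}(\mathsf M\mathsf M_H^{-1})=2$. Therefore
$$K^H=\frac{1-\cos2\pi\nu\,\cosh2\pi\epsilon}{\sin2\pi\nu\,\sinh2\pi\epsilon}.\tag{2.12}$$

We arrive at the exact decomposition
$$W^\ell=\frac1{4\Omega_r}\sum_{mn}\hat{\mathcal N}A_+A_-+W^\ell_{\rm far},$$
$$W^\ell_{\rm far}=\frac1{2\Omega_r}\sum_{mn}\left[\frac{K^\infty\dot E^\infty+K^H\dot E^H}{|\omega|}-\hat{\mathcal N}\,{\rm Re}\,(\rho a\,\overline{\kappa b})\right].\tag{2.13}$$
The kernels are evaluated at $|\epsilon|$, and static modes are understood as limits.

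## III. Post-Newtonian structure

### A. Nonlocal terms

Since $X^{\rm in}$ is analytic at $\omega=0$, $\kappa$ is a power series in $i\epsilon$.

Rotating $\omega$ through $2\pi$ acts on $X^{\rm up}$ as $\mathsf M$ does. Hence $\rho=(-i\epsilon)^{2\nu+1}R(i\epsilon)$ with $R$ real and single-valued, and the MST series show that $R$ is meromorphic at the origin. Equation (2.11) fixes the ratio of the odd and even parts of $R$, and yields
$$\rho=\epsilon^{2\nu+1}R_0(\epsilon^2)\left[i\,e^{\pi\epsilon}-\sinh\pi\epsilon\,\cot\pi\delta+\cosh\pi\epsilon\,\tan\pi\delta\right].\tag{3.1}$$
The flat-space flux shows that $R_0(0)$ is finite and nonzero. In particular $\rho=O(\epsilon^{2\ell})$.

We now expand $W_{\rm far}$ in a PN series. Let $W_{\rm nl}$ be the sum of the terms containing $\log r$, $\log|\omega|$ or ${\rm sgn}\,\omega$.

The products $\rho A_+^2$, $\kappa A_-^2$ and $\rho\kappa A_+A_-$ begin at PN orders $\ell-1$, $2\ell+1$ and $3\ell$. By Eqs. (2.9) and (3.1), their nonanalytic terms come at least three orders later. Consequently $W_{\rm nl}$ starts at 4PN, and only $\ell\le N-2$ contribute to it at $N$PN. The horizon flux enters it at 8PN, and the last term of Eq. (2.13) at 9PN. No regularization is needed to compute it.

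### B. Local terms

Each term of $W^\ell-W^\ell_{\rm nl}$ is a power of $\omega$ times two Fourier coefficients of functions on the orbit. Parseval's theorem turns the sum over $n$ into an average at equal times, with $\omega$ replaced by a time derivative. The addition theorem then performs the sum over $m$.

The only logarithms left are those in $A_+A_-$. They arise from $[r(t)/r(t')]^\delta$ and disappear at $t'=t$. After eliminating accelerations, dimensional analysis and the reflection symmetries leave
$$\Omega_r\,(W^\ell-W^\ell_{\rm nl})=\left\langle r^{-1}P_\ell\!\left(m_2/r,\ \dot r^2,\ r^2\dot\varphi^2,\ s\dot\varphi\right)\right\rangle,\tag{3.2}$$
where $P_\ell$ is a power series.

Negative powers of $m_2$ occur separately in $X_-$ and $\rho$, but not in Eq. (3.2). Indeed $\mathcal G$ has a flat-space limit, and in $W_{\rm nl}$ the single power $1/m_2$ is always compensated by at least two powers of $\epsilon$. The modes (2.7) also have the form (3.2).

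Next we use the radial equation to express Eq. (3.2) as a contour integral around the turning points. At each PN order it equals the sum of two residues:

- At $r=\infty$, $L$ appears only through $L^2/r^2$ and $sL/r^2$. The residue is thus $f(\beta)/\sqrt\beta$, with $f$ a power series.
- At $r=0$, we set $r=L/x$ and expand at large $x$. This gives $L^{-1}$ times a power series in $\beta$ and $L^{-2}$. The spin supplies one further factor $s/L$.

Hence the local part has the form
$$W_{\rm loc}=\sum_{i\ge0}f_i\,\beta^{i-1/2}+\sum_{i\ge0,\ k\ge1}\beta^i\left(\frac{w_{ik}}{L^{2k-1}}+\frac{s\,w^s_{ik}}{L^{2k}}\right),\tag{3.3}$$
with constant coefficients.

At a fixed PN order, the pairs $(W_{\rm loc}|_{s=0},\mathcal DW_{\rm loc})$ form a finite-dimensional vector space. For all large $\ell$, the modes of the redshift and of $\Delta\psi$ come from a pair in this space. So do their large-$\ell$ limits and their convergent regularized sums. We conclude that, to all PN orders,
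$$\boxed{\ \Delta\psi=\mathcal D\,(W_{\rm nl}+W_{\rm loc})\ }\tag{3.4}$$
with $W_{\rm nl}$ given by Eq. (2.13) and $W_{\rm loc}$ of the form (3.3).

### C. Exact eccentricity dependence from finitely many coefficients

On the background orbit,
$$L^{-2}=\frac{p-3-e^2}{p^2},\qquad \beta=\frac{\eta^2(p-4)}{p\,(p-3-e^2)}.$$
Together with Eq. (2.3), this shows that $\mathcal DW_{\rm loc}$ contains only integer powers of $1/p$, with coefficients polynomial in $\eta$. All terms with $\log p$, and all half-integer orders, therefore come from $W_{\rm nl}$.

Suppose that $W_{\rm loc}$ is known below order $N$. Its order-$N$ coefficients contribute to $\Delta\psi$ the amount
$$-p^{-N}\sum_{i=0}^{N-1}\left[w^s_{i,N-i}+\left(N-i-\tfrac12\right)w_{i,N-i}\right]\eta^{2i}+O(p^{-N-1}).\tag{3.5}$$
This is a polynomial of degree $N-1$ in $e^2$. The Taylor coefficients of $\Delta\psi$ through $e^{2N-2}$ fix it, and thereby fix the $N$PN term for all $e$.

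The same coefficients contribute to $W|_{s=0}$ the amount
$$p^{1/2-N}\Big[\sum_{i=0}^{N-1}w_{i,N-i}\,\eta^{2i}+f_N\,\eta^{2N-1}\Big].$$
The $e^{2N}$ coefficient of $\eta^{2N-1}$ is nonzero, so the redshift through $e^{2N}$ determines $f_N$ and the $w_{i,N-i}$. Equation (3.5) then gives the $w^s_{i,N-i}$, and the induction continues.

For $N=9$ one needs $\Delta\psi$ through $e^{16}$, the redshift through 8PN and $e^{16}$, and the amplitudes with $\ell\le7$. The first two are provided by Refs. [5,6]. Those series thus contain all the local information needed for $\Delta\psi$ through 9PN at arbitrary eccentricity.

## IV. Results at arbitrary eccentricity

### A. Highest logarithms at all orders

Let $\dot E^{(0)}$ be the flux modes at infinity through 2PN and next-to-leading spin-orbit order, with the tail factor $e^{\pi|\epsilon|}$ removed. Equation (3.1) gives
$$W_{\rm far}\simeq\frac1{\Omega_r}\sum_{\ell mn}\dot E^{(0)}\,(|\omega|r)^{2\delta}\left(-\frac1\delta+\frac{\pi\delta}{2|\omega|}\right),\tag{4.1}$$
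where one factor $r^\delta$ stands inside each source integral. Each power of the logarithm receives corrections only at relative 3PN order.

Since $\log(|\omega|r)=-\frac12\log p+O(1)$, the highest power of $\log p$ at every PN order is that of
$$\mathcal D\left\{\frac1{\Omega_r}\sum_{\ell mn}\dot E^{(0)}\left[\frac{1-p^{-\delta}}{\delta}+\frac{\pi\delta}{2|\omega|}\,p^{-\delta}\right]\right\},\tag{4.2}$$
with $\delta$ given by the leading term of Eq. (2.8). The modes with $m+n=0$ have smaller frequencies, but they are suppressed by at least six PN orders and do not affect this statement.

The leading sequences need only the Newtonian quadrupole. For it $\delta=-\frac{214}{105}\omega^2$, and $\mathcal D\simeq\frac12\partial_L$ at fixed semimajor axis. In terms of the Peters-Mathews spectrum $g(n,e)$ [21], define
$$G_\alpha=\sum_{n\ge1}(n/2)^{2\alpha}g(n,e).$$
With $c=856/105$, and a prime denoting $d/de^2$, we find
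$$\Delta\psi\supset-\frac{32}5\sum_{k\ge1}\frac{c^{k-1}}{k!}\,\eta^{6k+3}G'_{k-1}\,\frac{\log^kp}{p^{3k+1}}+\frac{8\pi}5\sum_{k\ge0}\frac{c^{k+1}}{k!}\,\eta^{6k+12}G'_{k+1/2}\,\frac{\log^kp}{p^{3k+11/2}}.\tag{4.3}$$
The corresponding terms of $W|_{s=0}$ establish the leading-logarithm pattern conjectured in Ref. [6].

For integer $\alpha$, Parseval's theorem gives a closed form. With $y=1+e\cos\chi$ and $\hat D=y^2\partial_\chi$,
$$\eta^{6\alpha+7}G_\alpha=\frac1{4^{\alpha+3}}\int_0^{2\pi}\frac{d\chi}{2\pi y^2}\left[\left|\hat D^{\alpha+3}(y^{-2}e^{2i\chi})\right|^2+\tfrac13\left(\hat D^{\alpha+3}y^{-2}\right)^2\right],$$
which is a polynomial in $e^2$. The first term of Eq. (4.3) beyond the known series is then
$$\begin{aligned}\Delta\psi\supset-\frac{11723776}{165375}\frac{\log^3p}{p^{10}}\Big(&\frac{20227}{384}+\frac{123573}{128}e^2+\frac{3993681}{1024}e^4+\frac{2449139}{512}e^6\\&+\frac{30263205}{16384}e^8+\frac{3058755}{16384}e^{10}+\frac{289275}{131072}e^{12}\Big).\end{aligned}\tag{4.4}$$

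### B. The invariant through 5.5PN

Through 5PN only the first power of the logarithm in Eq. (4.1) matters. We are free to move local terms between $W_{\rm nl}$ and $W_{\rm loc}$, and we choose
$$W_{\rm nl}=-\frac2{\Omega_r}\Big[\sum_{\ell mn}\dot E^{(0)}\big(\gamma+\log2|\omega|\big)+\langle\mathcal F\log r_h\rangle\Big].\tag{4.5}$$
Here $\gamma$ is Euler's constant, $\mathcal F$ is the instantaneous flux, and $r_h=r-1$ is the harmonic radius. This is the known tail action [7,8,10].

Define $p$ and $e$ by the turning points of the spinning orbit, in the covariant spin condition. To the required order,
$$L^2=p+3+e^2-\frac{4s}{\sqrt p},\qquad \beta=\frac{\eta^2}p\Big(1-\frac{\eta^2}p+\frac{s\eta^2}{p^{3/2}}\Big),\qquad \Omega_r=\frac{\eta^3}{p^{3/2}}\Big(1-\frac{3\eta^2}p+\frac{3s\eta^2}{2p^{3/2}}\Big).$$
Equations (2.2) and (2.3) then become
$$\mathcal D=\frac1{\sqrt p}\left[\Big(1-\frac{21-e^2}{4p}\Big)p\,\partial_p-\Big(1-\frac{17+3e^2}{4p}\Big)\eta^2\partial_{e^2}\right]-\partial_s.\tag{4.6}$$

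With $\sigma=e^2\sin^2\chi$, the 1PN and spin-orbit flux [21] reads
$$\mathcal F\,dt=\tfrac{32}5\,p^{-7/2}\left(v_0+v_1/p+s\,v_s/p^{3/2}\right)d\chi,$$
$$\begin{aligned}v_0&=y^4+\tfrac1{12}y^2\sigma,\\ v_1&=\tfrac{785}{336}y^6-\tfrac{149}{21}y^5+\tfrac{85}{21}y^4-\tfrac{117}{28}y^4\sigma+\tfrac{61}{84}y^3\sigma-\tfrac8{21}y^2\sigma^2,\\ v_s&=\tfrac12\eta^2v_0-\tfrac{43}{12}y^6-\tfrac23y^5-4y^4+\tfrac23y^4\sigma+\tfrac1{12}y^3\sigma.\end{aligned}$$
The average in Eq. (4.5) reduces to a finite sum by means of
$$\log y=\log\frac{1+\eta}2-2\sum_{k\ge1}\frac1k\Big(\frac{\eta-1}e\Big)^k\cos k\chi .$$

For the spectral sum we write $\omega=\Omega_r(m+n+mK)$, with periastron advance $K=\Omega_\varphi/\Omega_r-1$. Expanding in $K$ gives
$$\frac1{\Omega_r}\sum\dot E^{(0)}\log\frac{|\omega|}{2\Omega_r}=\frac{32}{5p^{7/2}}\left[\xi_0+\frac{\xi_1}p+\frac{s\,\xi_s}{p^{3/2}}+K\eta^3\Big(1+\frac78e^2\Big)\right].$$
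The last term is $K$ times the angular momentum flux. The functions $\xi_0,\xi_1,\xi_s$ are defined by the same sum with the weight $\log(|m+n|/2)$. They are tail enhancement functions, known from the flux spectrum; for example
$$\xi_0=\eta^7\sum_n g(n,e)\log(n/2).$$
By Eq. (4.6) they enter $\Delta\psi$ through
$$Z_4=\tfrac{64}5\left(\tfrac72\xi_0+\eta^2\xi_0'\right),$$
$$Z_5=\tfrac{64}5\left[\tfrac92\xi_1+\eta^2\xi_1'+\xi_s-\tfrac78(21-e^2)\xi_0-\tfrac14(17+3e^2)\eta^2\xi_0'\right].$$

The local action could be read from Ref. [5] by the method of Sec. III C. We take it instead from the Appendix, so that no coefficient of $\Delta\psi$ beyond $e^2$ is used as input. Through 5PN, $\mathcal DW_{\rm loc}$ is a polynomial in $\beta$ and $L^{-2}$, plus
$$-\frac{\beta^{5/2}}{L^3}\left[\frac{27}8+\frac{15}{32}\beta+\Big(\frac{677}{32}+\frac{123\pi^2}{256}\Big)\frac1{L^2}\right].$$

Adding the two parts, and including the first half-integer term of Eq. (4.3), we obtain
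$$\begin{aligned}\Delta\psi={}&-\frac1p+\frac{\frac94+e^2}{p^2}+\frac1{p^3}\left[\frac{739}{16}+\frac{341}{16}e^2-\frac12e^4-\frac{123\pi^2}{256}(4+e^2)\right]\\&+\frac{\Delta\psi_4}{p^4}+\frac{\Delta\psi_5}{p^5}+\frac{6848\pi}{525}\frac{\eta^{12}G'_{1/2}}{p^{11/2}}+O(p^{-6}\log p).\end{aligned}\tag{4.7}$$
With $\Lambda=\gamma+\log\dfrac{8\eta^3}{(1+\eta)\sqrt p}$, the two remaining coefficients are
$$\begin{aligned}\Delta\psi_4={}&-\frac{942271}{2880}-\frac{116333}{480}e^2-\frac{4343}{960}e^4-\frac{91}{64}e^6\\&+\pi^2\Big(\frac{31697}{6144}-\frac{23729}{4096}e^2-\frac{23761}{16384}e^4\Big)\\&-\frac{32}{5(1+\eta)}+\frac{5834+2803e^2}{45}\,\eta-\frac{27}8\eta^5\\&+2\Big(\frac{628}{15}+\frac{268}5e^2+\frac{37}{10}e^4\Big)\Lambda+Z_4,\end{aligned}\tag{4.8}$$
$$\begin{aligned}\Delta\psi_5={}&-\frac{40368821}{26880}-\frac{88679281}{57600}e^2+\frac{39353523}{44800}e^4+\frac{4139341}{67200}e^6-\frac{325}{128}e^8\\&+\pi^2\Big(\frac{2483157}{8192}+\frac{21274445}{49152}e^2-\frac{1392915}{65536}e^4-\frac{322801}{65536}e^6-\frac{123}{256}\eta^5\Big)\\&+\frac{3334}{105(1+\eta)}-\frac{2054309}{840}\eta+\frac{381509}{252}\eta^3-\frac{4879927}{50400}\eta^5+\frac{93}{32}\eta^7\\&-2\Big(\frac{11153}{35}+\frac{11341}{15}e^2+\frac{46467}{280}e^4-\frac{1119}{560}e^6\Big)\Lambda+Z_5.\end{aligned}\tag{4.9}$$

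### C. Checks

Several comparisons test different parts of the derivation.

First, Eqs. (2.4) and (2.7) give $\Delta\psi[h^{0+}]\simeq-\frac34\eta^2p^{-2}$, $\Delta\psi[h^{0-}]\simeq-\frac34\eta^4p^{-3}$ and $\Delta\psi^{1}\simeq p^{-1}$. These agree with the individual modes printed in Ref. [2].

Second, the first three orders of Eq. (4.7) are those of Ref. [1]. At 4PN a single constant was fixed at $e=0$, and the whole $e^2$ coefficient of Ref. [2] then follows.

Third, Eq. (4.3) gives the 5.5PN coefficient $\pi\left(\frac{49969}{315}+\frac{319609}{630}e^2+\dots\right)$ of Ref. [2]. It also gives the term $-\frac{1804876}{525}e^2p^{-7}\log^2p$ of Ref. [3].

Fourth, the coefficient of $\Lambda$ in Eq. (4.9) matches the closed-form 5PN logarithm of Ref. [5]. This tests the spin-dependent part of Eq. (2.13).

Finally, dropping the terms in $\pi^2$, $\Lambda$ and $Z_5$ from Eq. (4.9) leaves the rational series
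$$-\frac{48221551}{19200}-\frac{948244847}{403200}e^2+\frac{213024509}{134400}e^4+\frac{6416801}{19200}e^6+\frac{21598637}{161280}e^8+\dots$$
Only its first two terms were inputs. The others are predictions that can be compared with the series of Ref. [5].

## Appendix: Local radial action through 5PN

Let $j=L-s(\mathcal E-1)$ and $u=1/r$. The spinning test body obeys $(dr/d\tau)^2=\mathcal R(u)$ and $d\varphi/d\tau=ju^2$, with
$$\mathcal R=\mathcal E^2-(1-2u)(1+j^2u^2)-2s\mathcal Eju^3 .$$
Expanding in the cubic term gives
$$M_n\equiv\oint\frac{u^n\,du}{2\pi\sqrt{\mathcal R}}=\sum_{k\ge0}\ \sum_{2i\le n+k}\frac{(2n+4k-2i-1)!!}{2^i\,k!\,i!\,(n+k-2i)!}\,\frac{(-\beta)^i\,(1-s\mathcal E/j)^k}{j^{2(n+k-i)+1}} .$$
Integrating $I_L=-jM_0$ continues Eq. (2.1) to any order.

The EOB effective energy is $\mathcal E-q\beta/2$, and the spin in units of the total mass is $s(1-q)$. In the energy gauge of Ref. [8], the local action therefore takes the form
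$$W_{\rm loc}=-\frac\beta2I_{\mathcal E}-sI_s+\sum_{n=2}^6Q_nM_{n-2}+sj\sum_{n=1}^5Q^s_nM_n .$$

The local 5PN dynamics of Ref. [8], whose nonlocal part is Eq. (4.5), gives
$$\begin{aligned}Q_2&=-\tfrac34(5\mathcal E^2-1)(\mathcal E-1),\\ Q_3&=-\tfrac52+\tfrac{27}2\beta-\tfrac{1021}{160}\beta^2-\tfrac{213}{4480}\beta^3,\\ Q_4&=-\tfrac{175}6+\tfrac{41}{64}\pi^2+\left(\tfrac{2816}{45}-\tfrac{33601}{12288}\pi^2\right)\beta-\left(\tfrac{699761}{14400}-\tfrac{93031}{24576}\pi^2\right)\beta^2,\\ Q_5&=-\tfrac{44357}{720}+\tfrac{29917}{12288}\pi^2+\left(\tfrac{15540691}{50400}-\tfrac{2590847}{122880}\pi^2\right)\beta,\\ Q_6&=\tfrac{69733}{700}-\tfrac{541363}{20480}\pi^2 .\end{aligned}$$

The first three spin coefficients follow by continuing the $M_n$ to unbound orbits and matching the spin-orbit scattering angle through $G^3$. We use Eq. (3.12) of Ref. [10], with the values [9,10]
$$\mathsf X^\nu_{31},\ \mathsf X^\nu_{33},\ \mathsf X^\nu_{35},\ \mathsf X^\nu_{37},\ \mathsf X^\nu_{39}=0,\ 10,\ \tfrac{77}2,\ \tfrac{177}4,\ \tfrac{26571}{1120}.$$
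The result is
$$\begin{aligned}Q^s_1&=-\mathcal E/(1+\mathcal E),\\ Q^s_2&=-\mathcal E\left(\tfrac54+\tfrac72\beta+\tfrac{53}{64}\beta^2+\tfrac{13}{32}\beta^3\right),\\ Q^s_3&=\mathcal E\left(\tfrac{35}4-\tfrac{695}{32}\beta-\tfrac{8521}{1120}\beta^2\right).\end{aligned}$$

Three constants remain. We fix them from the $e^0$ term of $\Delta\psi_4$ and the $e^0$ and $e^2$ terms of $\Delta\psi_5$ [2]. For the last we use the value in Ref. [3], which corrects a misprint in Ref. [2]. This gives
$$\begin{aligned}Q^s_4&=\tfrac{4409}{48}-\tfrac{41}{16}\pi^2-\left(\tfrac{155753}{3360}-\tfrac{16253}{6144}\pi^2\right)\beta,\\ Q^s_5&=\tfrac{160621}{1260}-\tfrac{59635}{4096}\pi^2 .\end{aligned}$$
The $G^4$ scattering coefficient implied by $Q_4^s$ agrees with that of Ref. [10], once the Newton-Wigner radius used there is substituted in Eq. (4.5).
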